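\documentstyle[preprint,prl,aps]{revtex}
\begin{document}
\draft
\title{Shear Stress Correlations and the Longitudinal Meissner Effect
in a Fluctuating Type II Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
An exact inequality is derived between the helicity modulus of vortex
lines with the full London interaction and the correlation of the local
shear stress along the magnetic field.  It holds at every temperature
and uses no elastic or hydrodynamic approximation.  Total screening
parallel to the field is possible only if this correlation has an
infinite second moment, as it does for the $z^{-3}$ decay of the vortex
line lattice.  If the moment is finite, the screened fraction obeys an
explicit bound smaller than one, and the analog $2d$ bosons are
superfluid however strong their gauge interaction.
\end{abstract}
\narrowtext

Thermal fluctuations melt the vortex line lattice of a high temperature
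superconductor well below $H_{c2}$, and it has long been asked whether
the resulting liquid can remain superconducting along the field.
Chen and Teitel\cite{CT} posed this question in terms of the helicity
modulus.  Within elastic theory they found total screening parallel to
the field whenever the shear modulus $c_{66}$ is nonzero at finite
wavevector, and they argued that a hexatic liquid\cite{MN} meets this
condition.  Feigel'man {\it et al.}\cite{Fei} proposed a similar phase
from the analogy with $2d$ bosons\cite{Nel}, in which the London
interaction is a retarded gauge interaction.

Later work points the other way for thick samples.  Hydrodynamic
treatments of the liquid give only partial screening\cite{CT97,BM}.  The
coherence seen above melting in early simulations\cite{LT} has been
attributed to finite thickness\cite{CT97,Hag}, and later simulations
lose coherence at melting\cite{Hu,NB}.  This evidence is approximate or
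numerical.  General arguments for the superfluidity of a uniform Bose
ground state\cite{Leg} are formulated for instantaneous interactions,
and Nordborg and Blatter\cite{NB} left the retarded case open.  Whether
bosons can form a normal fluid at zero temperature is still
debated\cite{LLV}.

Here we replace the elastic criterion of Ref.\cite{CT} by an exact one.
Let $G(z)$ be the correlation of the local shear stress at two points a
distance $z$ apart along the field.  We prove that total screening
requires $\int z^2G(z)\,dz=\infty$, and we bound the screened fraction
whenever this integral is finite.  A liquid that superconducts along the
field would therefore have to retain shear stress over essentially the
same range as the lattice does.  We treat the system of the elastic and
boson calculations, namely field induced lines without pinning, and keep
the London interaction in full.  The lines may wander and entangle
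without restriction.

Consider $N=fL^2$ lines ${\bf r}_i(z)$ in a periodic box of volume
$V=L^2L_z$, where $f=B/\phi_0$.  Write the gauge invariant supervelocity
as ${\bf v}+v_z{\bf\hat z}$.  The vectors ${\bf v}$, ${\bf r}$,
${\bf q}$, ${\bf k}$ and $\nabla$ all lie in the $xy$ plane, and a dot
denotes $d/dz$.  The London free energy is
\begin{equation}
{\cal H}={J\over2}\int d^2r\,dz\left\{|{\bf v}|^2+v_z^2
+\lambda^2\left(|{\bf b}_\perp|^2+b_z^2\right)\right\}
+{\epsilon\over2}\sum_i\int dz\,|\dot{\bf r}_i|^2 .
\label{eq:H}
\end{equation}
Here $J=\phi_0^2/16\pi^3\lambda^2$, $\epsilon>0$ is the core line
tension, and $(\phi_0/2\pi){\bf b}$ is the local induction.  The curl of
the supervelocity is $2\pi{\bf n}-{\bf b}$, where
${\bf n}=\sum_i\varphi_i\,({\bf\hat z}+\dot{\bf r}_i)$ is the vorticity.
In components,
\begin{equation}
b_z=2\pi\sum_i\varphi_i-(\nabla\times{\bf v})_z,\qquad
\dot{\bf v}=\nabla v_z+
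\Big(2\pi\sum_i\varphi_i\dot{\bf r}_i-{\bf b}_\perp\Big)\times{\bf\hat z}.
\label{eq:kin}
\end{equation}
The form factor $\varphi_i=\varphi({\bf r}-{\bf r}_i)$ cuts off the
core.  Its transform $\varphi_k$ is smooth, real and isotropic, equals
one near $k=0$, and vanishes for $k\ge\Lambda$.  Integrating out the
supervelocity gives the London interaction between all three components
of ${\bf n}$.

Modes with $k>\Lambda$ do not couple to the lines, and we discard those
with $k>2\Lambda$.  We will also need a smooth isotropic filter $W$,
with $0\le W_k\le1$, $W_k=1$ for $k\le\Lambda$, and $W_k=0$ for
$k\ge2\Lambda$.  A bar denotes a filtered field, as in
$\bar{\bf v}=W{\bf v}$.  Note that $W\varphi_i=\varphi_i$.

The helicity modulus parallel to the field is\cite{CT}
\begin{equation}
\Upsilon_z({\bf q},q_z)=J\left\{1-{J\over VT}
\langle|v_z({\bf q},q_z)|^2\rangle\right\}
\equiv J\lambda^2q^2\,\gamma({\bf q},q_z),
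\label{eq:Ups}
\end{equation}
where we take $0<q<\Lambda$, and $L_z\to\infty$ before any other limit.
At $q_z\to0$, $\gamma$ is the fraction of a perturbing field along
${\bf\hat z}\times{\bf q}$ that is screened out.  The longitudinal
Meissner effect is the statement that this fraction tends to one as
$q\to0$.

We first express $\gamma$ through the transfer matrix along $z$.  A
cross section is specified by $Q=({\bf r}_i,{\bf v})$.  Collect the
remaining variables in the vector
$\xi=(\sqrt\epsilon\,\dot{\bf r}_i,\ \sqrt J\,v_z,\
\sqrt J\lambda\,{\bf b}_\perp)$.  Then
\begin{equation}
{\cal H}=\int dz\left\{{1\over2}|\xi|^2+U(Q)\right\},\qquad
U={J\over2}\int d^2r\,\left(|{\bf v}|^2+\lambda^2b_z^2\right),
\end{equation}
and Eq.(\ref{eq:kin}) has the form $\dot Q=\sum_a\xi_aY_a(Q)$.  The
$Y_a$ are real divergence free vector fields on the space of $Q$, which
we regard as first order differential operators.  The change of variable
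from ${\bf v}$ to ${\bf b}_\perp$ has a constant Jacobian.  We use the
midpoint rule for $\dot{\bf r}_i$, which conserves vorticity.  The
Feynman-Kac formula then gives the transfer matrix $e^{-z\hat H/T}$,
with
\begin{equation}
\hat H=-{T^2\over2}\sum_aY_a^2+U
=\sum_i{{\bf P}_i^2\over2\epsilon}
+\int d^2r\left\{{{\bf\Pi}^2\over2J\lambda^2}
+{(\nabla\cdot{\bf\Pi})^2\over2J}\right\}+U,
\label{eq:Hhat}
\end{equation}
where ${\bf\Pi}=-iT\delta/\delta{\bf v}$ and
${\bf P}_i=-iT\partial/\partial{\bf r}_i
+2\pi\int d^2r\,\varphi_i\,{\bf\hat z}\times{\bf\Pi}$.
This describes bosons coupled to a massive gauge field, as in
Ref.\cite{Fei}, but in a representation where $\hat H$ is real.

$\hat H$ is a uniformly elliptic operator in finitely many variables,
with a confining potential.  It therefore has discrete eigenvalues
$E_0+T\omega_m$ and smooth, real, rapidly decaying eigenfunctions
$\Psi_m$.  The ground state $\Psi_0$ is unique and positive\cite{RS}.
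It is thus invariant under translations, under rotations by $\pi/2$, and
under permutations of the lines.  Averages at a single height have
weight $\Psi_0^2$.

For vectors $w(Q)$ with the same components as $\xi$, define
$(w,w')=\langle w\cdot w'\rangle$.  Set $g_m=\Psi_m/\Psi_0$.  An
integration by parts gives
$\langle m|\hat H-E_0|n\rangle=(T^2/2)(Yg_m,Yg_n)$, so the vectors
$\eta_m=(T/2\omega_m)^{1/2}\,Yg_m$, $m>0$, are
orthonormal\cite{note1}.  Hence the operator
\begin{equation}
\Gamma w=\sum_{m>0}{\omega_m^2\over\omega_m^2+q_z^2}\,(\eta_m,w)\,\eta_m
\label{eq:Gam}
\end{equation}
satisfies $0\le\Gamma\le1$.  We write $R[w]=(w,\Gamma w)/L^2$.

Each $w$ generates a motion $X=w\cdot Y$ of the cross section.  If $X$
is divergence free, then
\begin{equation}
\langle m|X|0\rangle={1\over2}\int dQ\,g_m\,X\Psi_0^2
=-{1\over2}\langle Xg_m\rangle
=-\left({\omega_m\over2T}\right)^{1/2}(\eta_m,w).
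\label{eq:me}
\end{equation}
Thus $R[w]$ depends on $w$ only through $X$.

Now let $w$ be independent of $Q$.  Adding a source
$-\int dz\,s(z)\,w\cdot\xi$ to ${\cal H}$ replaces $Y_a$ by
$Y_a+sw_a/T$ in Eq.(\ref{eq:Hhat}).  Expansion to second order in $s$
gives
\begin{equation}
\langle w\cdot\xi(z)\;w\cdot\xi(0)\rangle=T|w|^2\delta(z)
-T^2\sum_{m>0}\langle m|X|0\rangle^2e^{-\omega_m|z|},
\label{eq:xixi}
\end{equation}
whose Fourier transform is $T(|w|^2-L^2R[w])$.  We will specify a vector
$w$ by the values of $\dot{\bf r}_i$, $v_z$ and ${\bf b}_\perp$ that it
represents.  Let $w_\psi$ have $v_z=\psi\equiv\sqrt2\cos{\bf q}\cdot
{\bf r}$ as its only component.  Then
$w_\psi\cdot\xi=J\int d^2r\,\psi v_z$ and $|w_\psi|^2=JL^2$, so
Eq.(\ref{eq:Ups}) becomes
\begin{equation}
\Upsilon_z({\bf q},q_z)=R[w_\psi].
\label{eq:UR}
\end{equation}
The motion generated by $w_\psi$ is $\delta{\bf v}=\nabla\psi$.

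We compare this with a shear that carries the lines, the currents and
the flux along together.  For the displacement
${\bf u}=\sqrt2\,({\bf\hat z}\times{\bf\hat q})\sin{\bf q}\cdot{\bf r}$,
let $w_u$ represent
\begin{equation}
\dot{\bf r}_i={\bf u}({\bf r}_i),\qquad
v_z=-W({\bf u}\cdot\bar{\bf v}),\qquad
{\bf b}_\perp=W({\bf u}\,\bar b_z).
\label{eq:wu}
\end{equation}
Write $w_u=w_0+w_1$, where $w_0$ has ${\bf b}_\perp=2\pi f{\bf u}$ as
its only component and describes the transport of the average flux.  By
Eq.(\ref{eq:kin}), $w_0$ generates $\delta{\bf v}=(2\pi f/q)\nabla\psi$,
a multiple of the motion generated by $w_\psi$.  Therefore
\begin{equation}
(w_0,w_0)=c_0L^2,\qquad R[w_0]=c_0\gamma,\qquad
c_0\equiv4\pi^2J\lambda^2f^2={B^2\over4\pi}.
\label{eq:w0}
\end{equation}
It follows that $0\le\gamma\le1$, and that $\gamma$ decreases with
$|q_z|$.

Since $\langle\bar b_z({\bf r})\rangle=2\pi f$ and $W{\bf u}={\bf u}$,
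we have $(w_0,w_1)=0$.  Since $W\le1$, the symmetries of $\Psi_0$ give
$(w_1,w_1)\le KL^2$, where
\begin{equation}
K=\epsilon f+{J\over2}\langle|\bar{\bf v}|^2\rangle
+J\lambda^2\langle(\bar b_z-2\pi f)^2\rangle .
\label{eq:K}
\end{equation}
$K$ is an energy density.  It stays bounded as $L\to\infty$, and remains
so if one then takes $\lambda\to\infty$ at fixed $J$\cite{note2}.

From $\Gamma^2\le\Gamma$ and Eq.(\ref{eq:w0}), the vector
$(\Gamma-\gamma)w_0$ has squared norm at most $c_0\gamma(1-\gamma)L^2$.
Using $(w_0,w_1)=0$ and applying the Schwarz inequality twice,
\[
\sqrt{c_0\gamma R[w_u]}\ \ge\ {(w_0,\Gamma w_u)\over L^2}
=c_0\gamma+{((\Gamma-\gamma)w_0,w_1)\over L^2}
\ \ge\ c_0\gamma-\sqrt{c_0\gamma(1-\gamma)K}.
\]
With $[x]_+=\max(x,0)$, this gives
\begin{equation}
R[w_u]\ \ge\ \Phi(\gamma)\equiv
\left[\sqrt{c_0\gamma}-\sqrt{K(1-\gamma)}\,\right]_+^2 .
\label{eq:Phi}
\end{equation}
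$\Phi$ is nondecreasing, $\Phi(1)=c_0$, and $\Phi>0$ precisely when
$\gamma$ exceeds
\begin{equation}
\gamma_*={K\over K+B^2/4\pi}<1 .
\label{eq:gstar}
\end{equation}

Next we relate $R[w_u]$ to the stress.  Let $X=w_u\cdot Y$.  From
Eqs.(\ref{eq:kin}) and (\ref{eq:wu}), with $\nabla\cdot{\bf u}=0$ and
$\Delta_i{\bf u}\equiv{\bf u}({\bf r}_i)-{\bf u}({\bf r})$,
\begin{eqnarray}
X{\bf v}&=&-W\left[({\bf u}\cdot\nabla)\bar{\bf v}
+\bar v_\beta\nabla u_\beta\right]
+2\pi\sum_iW(\varphi_i\Delta_i{\bf u})\times{\bf\hat z},\nonumber\\
Xb_z&=&-W({\bf u}\cdot\nabla\bar b_z),\nonumber\\
{[X,{\bf\Pi}]}&=&W\left[(\bar{\bf\Pi}\cdot\nabla){\bf u}
-({\bf u}\cdot\nabla)\bar{\bf\Pi}\right],\label{eq:comm}\\
{[X,P_{i\alpha}]}&=&-\partial_\alpha u_\beta({\bf r}_i)P_{i\beta}
+2\pi\int d^2r\,\varphi_i\,({\bf\hat z}\times\Delta_i{\bf u})_\alpha\,
\nabla\cdot\bar{\bf\Pi}.\nonumber
\end{eqnarray}
The last line uses $[{\bf P}_i,b_z]=0$ and
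$[P_{ix},P_{iy}]=-2\pi iT\int d^2r\,\varphi_i\nabla\cdot{\bf\Pi}$.
The part of $X{\bf v}$ linear in ${\bf v}$ shifts wavevectors by
$\pm{\bf q}$ and so has zero trace.  Together with
$\nabla\cdot{\bf u}=0$, this shows that $X$ is divergence free.

The terms $b_z^2$ and $(\nabla\cdot{\bf\Pi})^2$ of $\hat H$ contribute
total derivatives to $[X,\hat H]$, which integrate to zero.  Every
surviving term contains either a gradient of ${\bf u}$ or
$\Delta_i{\bf u}$.  Following Irving and Kirkwood\cite{IK} we write
$\Delta_i{\bf u}$ as a line integral of the gradient, and obtain
\begin{equation}
S_{\bf q}\equiv[X,\hat H]=\int d^2r\,\sigma_{\alpha\beta}\,
\partial_\beta u_\alpha ,
\label{eq:S}
\end{equation}
with the stress tensor
\begin{eqnarray}
\sigma_{\alpha\beta}({\bf r})&=&
{\bar\Pi_\alpha\bar\Pi_\beta\over J\lambda^2}-J\bar v_\alpha\bar v_\beta
-{1\over2\epsilon}\sum_i\left[P_{i\alpha}\delta({\bf r}-{\bf r}_i)
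P_{i\beta}+(\alpha\leftrightarrow\beta)\right]\nonumber\\
&&+\sum_i\int d^2s\,\varphi(s)\,s_\beta\int_0^1dt\,
\delta({\bf r}-{\bf r}_i+t{\bf s})\,F_{i\alpha}({\bf r}_i-{\bf s}).
\label{eq:sigma}
\end{eqnarray}
Here ${\bf F}_i=2\pi[J{\bf\hat z}\times\bar{\bf v}
+\epsilon^{-1}({\bf P}_i\times{\bf\hat z})\nabla\cdot\bar{\bf\Pi}]$, and
in the last term ${\bf P}_i$ is symmetrized with the factor that
multiplies it.  The four terms are the Maxwell stress, the supercurrent
stress, the line tension, and the moment of the Magnus force across the
core.  Each is local, up to tails that fall faster than any power beyond
the core size.  None refers to a lattice or to a displacement field.

Let $\tau_{\alpha\beta}$ be the traceless part of
$\sigma_{\alpha\beta}$, smeared in the plane with $\varphi$.  Its
connected correlation along the field is
\begin{equation}
G(z)=\sum_{\alpha\beta}\langle\tau_{\alpha\beta}({\bf r},z)\,
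\tau_{\alpha\beta}({\bf r},0)\rangle_c
=\sum_{\alpha\beta}\sum_{m>0}
|\langle m|\tau_{\alpha\beta}({\bf r})|0\rangle|^2e^{-\omega_mz}.
\label{eq:G}
\end{equation}
By translational invariance, $G$ is a sum of nonnegative contributions
from each ${\bf q}$ and each tensor component.  Keep only ${\bf q}\ne0$
and the component along the traceless unit tensor
$({\bf\hat z}\times{\bf\hat q})_\alpha\hat q_\beta$, which is the one
that enters Eq.(\ref{eq:S}).  Since
$\langle m|S_{\bf q}|0\rangle=-T\omega_m\langle m|X|0\rangle$,
Eq.(\ref{eq:me}) gives
\begin{equation}
G(z)\ \ge\ {1\over L^4}\sum_{{\bf q}\ne0}{\varphi_q^2\over q^2}
\langle S_{\bf q}(z)S_{\bf q}(0)\rangle
={T\over2L^4}\sum_{{\bf q}\ne0}{\varphi_q^2\over q^2}
\sum_{m>0}(\eta_m,w_u)^2\,\omega_m^3e^{-\omega_mz}.
\label{eq:Gq}
\end{equation}

Multiply by $z^2/T$ and integrate from $0$ to $\ell$.  The factor
${1\over2}\omega_m^3e^{-\omega_mz}$ becomes $p(\omega_m\ell)$, where
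$p(x)={1\over2}\int_0^xt^2e^{-t}dt$.  Because
$1-p(x)\le{1\over2}x^{-2}\int_0^\infty t^4e^{-t}dt=12/x^2$,
\[
p(\omega\ell)\ \ge\ {\omega^2\over\omega^2+q_z^2}
-{12\over q_z^2\ell^2}.
\]
Bessel's inequality gives $\sum_m(\eta_m,w_u)^2\le(c_0+K)L^2$.
Combining these with $p\ge0$ and Eq.(\ref{eq:Phi}), we find for every
$L$, $\ell$ and $q_z\ne0$,
\begin{equation}
{1\over L^2}\sum_{{\bf q}\ne0}{\varphi_q^2\over q^2}
\left[\Phi(\gamma({\bf q},q_z))-{12(c_0+K)\over q_z^2\ell^2}\right]_+
\ \le\ {1\over T}\int_0^\ell dz\,z^2G(z).
\label{eq:finite}
\end{equation}
Now let $L\to\infty$, using Fatou's lemma\cite{note3}.  Then let
$\ell\to\infty$ and finally $q_z\to0$, both of which are monotone
limits.  With $\gamma({\bf q})=\lim_{q_z\to0}\gamma({\bf q},q_z)$, we
arrive at our main result,
\begin{equation}
\int{d^2q\over(2\pi)^2}\,{\varphi_q^2\over q^2}
\left[\sqrt{{B^2\over4\pi}\gamma({\bf q})}
-\sqrt{K(1-\gamma({\bf q}))}\,\right]_+^2
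\ \le\ M\equiv{1\over T}\int_0^\infty dz\,z^2G(z).
\label{eq:main}
\end{equation}
It holds for all $T$, $B$ and $\lambda$, in every phase.

Consider first the transverse response, which shows the meaning of
$\gamma_*$.  Take ${\bf u}={\bf\hat y}$ in Eq.(\ref{eq:wu}).  The
identity\cite{CT97}
\[
\Upsilon_x(q_z{\bf\hat z})=J\lambda^2q_z^2
\left\{1-{J\lambda^2\over VT}\langle|b_y(0,q_z)|^2\rangle\right\}
\]
and Eq.(\ref{eq:xixi}) show that Eq.(\ref{eq:w0}) now holds with
$\gamma=\Upsilon_x/J\lambda^2q_z^2$.  Eq.(\ref{eq:Phi}) follows as
before.  For uniform ${\bf u}$, Eq.(\ref{eq:S}) says that $X$ commutes
with $\hat H$, so $R[w_u]=0$.  Hence in every phase
\begin{equation}
\Upsilon_x(q_z{\bf\hat z})\ \le\ \gamma_*\,J\lambda^2q_z^2 .
\label{eq:trans}
\end{equation}
As a check, neglect thermal fluctuations.  Then $c_0+K$ has the form of
the virial expression\cite{DGR} for $BH/4\pi$, with $\epsilon f$ in
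place of the core term.  This gives $\gamma_*=1-B/H$, which is just the
screened fraction that elastic theory finds for a tilt\cite{CT}.

For the parallel response, let $\gamma_z=\liminf_{q\to0}\gamma({\bf q})$.
If $\gamma_z>\gamma_*$, the integrand of Eq.(\ref{eq:main}) exceeds a
constant times $1/q^2$ near the origin.  The integral then diverges
logarithmically, as in the argument of Hohenberg, Mermin and
Wagner\cite{HMW}.  We have therefore proved that
\begin{equation}
M<\infty\quad\Longrightarrow\quad
\gamma_z\ \le\ {K\over K+B^2/4\pi}\ <\ 1 .
\label{eq:nogo}
\end{equation}
{\it A phase in which $G(z)$ is bounded and decays as a power higher
than $z^{-3}$ has no longitudinal Meissner effect.}  Its parallel
response obeys the same bound as its transverse response.

Eq.(\ref{eq:main}) also limits how well such a phase can imitate a
superconductor at intermediate scales.  Suppose that
$\gamma({\bf q})\ge\gamma_1>\gamma_*$ for $q_1<q<q_2$, in the range
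where $\varphi_q=1$.  Then $\ln(q_2/q_1)\le2\pi M/\Phi(\gamma_1)$.

Elastic theory shows that the exponent $3$ is the true borderline.  Let
$c_{66}\propto q^{2\zeta-2}$.  The lattice has $\zeta=1$, and the liquid
of Ref.\cite{CT} has $\zeta=2$.  In both cases elastic theory gives
$\gamma_z=1$.  The transverse displacement has correlation
$Te^{-\omega z}/2c_{44}\omega$, where $c_{44}$ is the tilt modulus and
$\omega=q(c_{66}/c_{44})^{1/2}$.  Its stress $c_{66}qu_T$ contributes to
the right side of Eq.(\ref{eq:Gq})
\begin{equation}
\int{d^2q\over(2\pi)^2}\,{Tc_{44}\,\omega^3\over2q^2}\,e^{-\omega z}
={Tc_{44}\over2\pi\zeta\,z^3}.
\label{eq:tail}
\end{equation}
Softening $c_{66}$ to order $q^2$ thus only halves this tail.  The state
proposed in Ref.\cite{CT} escapes Eq.(\ref{eq:nogo}) because it has the
stress correlations of a solid.

The usual long wavelength descriptions of a line liquid behave
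differently, as one sees by power counting.  The soft variables are
$\delta{\bf b}$, whose correlations fall as $z^{-3}$, and in a hexatic
the bond angle, whose correlations fall as $z^{-1}$.  Rotational symmetry
and reflection in $z$ allow $\tau$ to contain a term linear in either
variable only if it carries at least two derivatives.  Quadratic terms
give $z^{-6}$.  Thus $G\sim z^{-6}$ in the isotropic liquid and
$G\sim z^{-5}$ in the hexatic, and $M$ is finite in both.  These two
exponents are estimates and play no part in the proof of
Eq.(\ref{eq:nogo}).

In the extreme type II limit, $\lambda\to\infty$ at fixed $J$, coherence
means $\Upsilon_z({\bf q}\to0)>0$.  Since
$c_0\gamma=(2\pi f)^2\Upsilon_z/q^2$, Eq.(\ref{eq:main}) implies
\begin{equation}
\int{d^2q\over(2\pi)^2}\,{\varphi_q^2\over q^2}
\left[{2\pi f\over q}\sqrt{\Upsilon_z({\bf q})}-\sqrt K\,\right]_+^2
\ \le\ M .
\label{eq:frozen}
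\end{equation}
Here $\lambda$ no longer appears explicitly and $K$ stays bounded, so by
Fatou's lemma the inequality survives the limit.  If $M$ stays finite,
then $\liminf_{q\to0}\Upsilon_z/q^2\le K/(2\pi f)^2$.  The phase
stiffness along the field vanishes, leaving at most ordinary
diamagnetism.  This is to be compared with the value $\Upsilon_z=J$
obtained for the liquid in Ref.\cite{CT}.

Finally we translate the result into the language of $2d$ bosons, which
have mass $\epsilon$ and $\hbar=T$, and are at zero temperature when
$L_z\to\infty$.  Their superfluid number density is
$n_s=(\epsilon/VT)\langle|n_T|^2\rangle$, where $n_T$ is the vorticity
along ${\bf\hat z}\times{\bf q}$, and $q_z\to0$ before $q\to0$.  It is
related to the screening by\cite{Fei,CT97}
$1-\gamma_z=c_0n_s/\epsilon f^2$.  Eq.(\ref{eq:nogo}) becomes
\begin{equation}
M<\infty\quad\Longrightarrow\quad
{n_s\over f}\ \ge\ {\epsilon f\over K+B^2/4\pi}\ >\ 0 .
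\label{eq:boson}
\end{equation}
For Galilean invariant bosons, current and momentum are proportional,
and the transverse momentum response, here $R[w_u]$, is the normal
density.  Sum rules for that response\cite{DS} and its connection with
shear stress\cite{TR} are known.  With a retarded interaction the gauge
field carries momentum of its own and the proportionality is lost.
Eq.(\ref{eq:Phi}) takes its place.  As a result, no strength of the
gauge interaction can produce the normal Bose liquid of Ref.\cite{Fei}
unless it also makes $M$ diverge.

We have not proved that $M$ is finite at any given temperature, so a
liquid with the stress tail of a solid is not excluded.  Our model also
omits closed loops and overhangs, which matter near $H_{c2}$.  Pinning,
including that of a numerical mesh, adds to Eq.(\ref{eq:S}) a force term
with no gradient of ${\bf u}$, and finite $L_z$ puts the bosons at
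finite temperature.  Either one removes the constraint, so there is no
conflict with the coherence found above melting in thin simulated
samples\cite{CT97,LT,Hag}.

\end{document}
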